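# Exact adaptation of grafted Pólya tree ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianarisoa showed that an average of shifted Pólya trees adapts to any Hölder regularity in the $L^1$ and Hellinger distances, up to a logarithmic factor, for univariate densities bounded away from zero. From the same ensembles we build a prior whose posterior contracts at the exact minimax rates in $L^1$, $L^2$ and the supremum norm simultaneously, without knowledge of the regularity $\alpha>0$. On the unit interval, no lower bound on the density is needed. On $[0,1)^d$, the result holds for every $\alpha$ if the density is bounded below, and for $\alpha<d/(d-1)$ otherwise. For densities bounded below, the Hellinger rate is exact as well.

## 1. Introduction

A tree estimator is piecewise constant and generally cannot exploit more than Lipschitz regularity. Averaging helps: some purely random forests attain minimax rates up to Hölder regularity $\alpha=2$ [1, 17]. On the Bayesian side, contraction rates for forests with hard splits mostly concern $\alpha\le1$ [15, 23], while soft splits reach higher regularities [16]. In density estimation, Pólya trees and their spike-and-slab and optional versions are optimal or nearly optimal in supremum norm, again for $\alpha\le1$ [5, 6, 7].

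Randrianarisoa [22] crossed this barrier with hard trees. His Discrete Pólya Aggregation (DPA) prior averages shifted copies of one truncated Pólya tree. Its posterior contracts adaptively at the rate $(\log n/n)^{\alpha/(2\alpha+1)}$ in the $L^1$ and Hellinger distances, for every $\alpha>0$. This rate exceeds the minimax one by a logarithmic factor, and the density must be univariate and bounded below. Other losses and higher dimensions are left open there.

For priors that are not built on trees, these limitations have been addressed separately. Exact adaptive Hellinger rates are known for series priors and positive densities [8, 13]. Norets and Stenborg Petterson [19] recently obtained them for conditional densities, with a logarithmic loss when a smooth square root of the density may vanish. In white noise, Hoffmann, Rousseau and Schmidt-Hieber [12] give a spike-and-slab prior that is exactly adaptive in supremum norm and a block prior that is exactly adaptive in $L^2$. Each is suboptimal for the other loss. They also treat the supremum norm for densities when $\alpha>1/2$, with an abstract sieve prior.

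The closest result in supremum norm is due to Naulet [18], for a wavelet prior on a univariate log-density. His rate is exact for $\alpha>1/2$, up to the regularity of the basis, and loses a factor $\log n$ for $\alpha\le1/2$. His Hellinger rate carries a logarithm, and he leaves open the case of densities that are not bounded below.

We introduce the Grafted Pólya Aggregation (GPA) prior, which combines DPA-type ensembles of several depths and occasionally replaces them on a dyadic cube by a small independent ensemble. It brings three improvements.

1. The logarithmic factor of [22] disappears, for every $\alpha>0$ and in every dimension.
2. The same posterior is exactly minimax in supremum norm over the same range.
3. The density may vanish. On the interval, Hölder regularity is the only assumption.

We know of no earlier prior for density estimation, tree-based or not, that is proved to adapt exactly in both $L^2$ and $L^\infty$, or to adapt exactly in supremum norm over Hölder balls with no lower bound.

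Section 2 defines the prior and Section 3 states the results. Section 4 discusses what remains open. The proofs are in Section 5, with three likelihood lemmas deferred to Section 6.

## 2. Aggregation and grafting of Pólya trees

### 2.1. Framework

We observe an i.i.d. sample $X=(X_1,\dots,X_n)$ with density $f_0$ on $\Omega=[0,1)^d$. The dyadic cubes of side $2^{-l}$ in $\Omega$ form the set $\mathcal D_l$, and $l$ is their *level*. We write $|I|$ for the volume of $I$ and $h(f,g)=\|\sqrt f-\sqrt g\|_2$.

Let $\lfloor\alpha\rfloor$ be the largest integer strictly smaller than $\alpha$. The ball $\Sigma(\alpha,K)$ consists of the functions on $\mathbb R^d$ whose partial derivatives of order at most $\lfloor\alpha\rfloor$ are bounded by $K$, those of order $\lfloor\alpha\rfloor$ being $(\alpha-\lfloor\alpha\rfloor)$-Hölder with constant $K$. For $\rho\ge0$, the class $\mathcal F(\alpha,K,\rho)$ consists of the probability densities $f_0\ge\rho$ on $\Omega$ that extend to an element of $\Sigma(\alpha,K)$. The extension may be negative outside $\Omega$, so every Hölder density belongs to such a class.

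For $K>1>\rho$, the minimax rates in $L^p$, $p<\infty$, and in $L^\infty$ are respectively [11, 14]
$$
\varepsilon_n=n^{-\alpha/(2\alpha+d)},\qquad \bar\varepsilon_n=(\log n/n)^{\alpha/(2\alpha+d)}.
$$

### 2.2. Shifted ensembles

Fix $a>0$ and an integer $q\ge n$. Let $I\in\mathcal D_l$, and take a depth $j\ge l$ and an order $m\ge1$. Enlarge $I$ to the cube $I^+$ with the same upper corner whose side is $2^{-j}$ times the smallest power of two that is at least $2^{j-l}+m$.

Halve $I^+$ recursively, cycling through the coordinates, until the cells have side $2^{-j}$. Let $g$ be the truncated Pólya tree density on this partition: at each split, an independent $\mathrm{Beta}(a,a)$ fraction of the mass goes to the left child. With an independent $W\sim\mathcal U[0,1]$, set $T=Wg/\max g$. The values $\theta_k\in[0,1]$ of $T$ on the cells are its *heights*.

Following [22], we average shifted copies of this tree:
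$$
G(x)=\mathbb E_U\,T\big(x-2^{-j}(U_1+\dots+U_m)\big),\qquad x\in I, \tag{1}
$$
where the $U_i$ are independent and uniform on $\{0,1/q,\dots,(q-1)/q\}^d$. We denote the law of $G$ by $\mathrm{Ens}(I,j,m)$. The enlargement of $I$ makes a boundary correction unnecessary.

### 2.3. The GPA prior

For $n$ large, set
$$
l_0=\lceil\sqrt{\log n}\rceil,\qquad m_l=\Big\lceil\frac{\log_2n}{l}\Big\rceil,\qquad \tau_l=\frac{2^{ld+\sqrt l}}{n},\qquad l_{\max}=\max\{l:\tau_l\le1\}.
$$
The following draws are independent, and $\nu$ denotes the law of their collection $\omega$.

1. **Base forests.** For each $Q\in\mathcal D_{l_0}$, draw $A$ uniformly among the powers of two in $[1/\log n,\log n]$. Draw $L\in\{2l_0,\dots,l_{\max}\}$ with probability proportional to $\exp(-|Q|2^{Ld})$, and put $j_1=\lceil L/2\rceil$. With independent $G_j\sim\mathrm{Ens}(Q,j,m_L)$, the base forest on $Q$ is
$$
B_Q=A+8A\,G_{j_1}+\sum_{j_1<j\le L}w_jG_j,\qquad w_j=\Big(\frac{A\,2^{Ld}}{n}\Big)^{j/(2L)}. \tag{2}
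$$

2. **Grafts.** Each $I\in\mathcal D_l$ with $l_0<l\le l_{\max}$ is *grafted* with probability $\pi_l=n^{-10(m_l+1)^d}$. Its graft is $\tau_l+(\log n)G$, with $G\sim\mathrm{Ens}(I,l,m_l)$.

Let $F(x)$ be the value of the graft on the smallest grafted cube containing $x$. If there is no such cube, $F(x)$ is the value of the base forest. Put $t=\int_\Omega F$. The GPA prior is the law of $f=F/t$ under
$$
\Pi(d\omega)\propto t^ne^{-nt}\,\nu(d\omega). \tag{3}
$$
The factor $t^ne^{-nt}$ peaks at $t=1$ and fixes the scale of $F$, which the data cannot identify.

Every draw is a finite average of histograms on recursive axis-parallel partitions. The prior depends on $n$, as in [22], but not on $\alpha$, $K$ or $\rho$.

The link between depth and order is adapted from [22]. The decreasing weights $w_j$ remove the logarithm, as the level-dependent scales do in [8]. Bounded heights limit fine-scale noise, as in the uniform wavelet priors of [10]. Grafts play the role of the slab in [6, 12], and the floor $\tau_l$ acts as a minimal node size.

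## 3. Main results

### 3.1. Posterior contraction rates for GPA

We begin with densities that are bounded below.

**Theorem 1.** *Let $d\ge1$ and $\alpha,K,\rho>0$, and let $\Pi$ be the GPA prior. There is $M=M(d,a,\alpha,K)$ such that, for $n$ large enough,*
$$
\sup_{f_0\in\mathcal F(\alpha,K,\rho)}\mathbb E_{f_0}\Pi\Big[\|f-f_0\|_2>M\varepsilon_n\ \text{ or }\ \|f-f_0\|_\infty>M\bar\varepsilon_n\ \Big|\ X\Big]\le\frac1n. \tag{4}
$$

Since $\|f-f_0\|_1\le\|f-f_0\|_2$ and $h(f,f_0)\le\rho^{-1/2}\|f-f_0\|_2$, the posterior also contracts at the rate $\varepsilon_n$ in both losses of [22].

Some change of prior is needed to obtain this rate. The proof of [22, Theorem 2] confines the posterior to a linear space of dimension $O((n/\log n)^{1/(2\alpha+1)})$. By the theory of widths [20], no such space approximates a whole Hölder ball in $L^1$ to a better order than $(\log n/n)^{\alpha/(2\alpha+1)}$.

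The same prior handles densities with zeros.

**Theorem 2.** *Suppose that $\alpha(d-1)<d$. Then (4) also holds with $\rho=0$. In particular, for $d=1$ it holds for every $\alpha>0$ with no lower bound on $f_0$.*

The Hellinger conclusion cannot extend to $\rho=0$, because the minimax Hellinger rate is then polynomially slower [3].

### 3.2. Extension to other shifts

The regular grid of shifts is not essential. Let $\mu_m$ be the law of a sum of $m$ independent uniform vectors on $[0,1)^d$.

**Theorem 3.** *Theorems 1 and 2 remain true when the law of $U_1+\dots+U_m$ in (1) is replaced, for each $m$, by either of the following:*

1. *the law $\mu_m$, which gives infinite forests;*
2. *the empirical measure of $n^3$ independent draws from $\mu_m$, made once and independently of the data. The conclusions then hold conditionally on these shifts, outside an event of probability tending to zero.*

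## 4. Discussion

Forests of hard trees can thus match the minimax benchmark in integrated and uniform losses at once. The ideal statement would cover every $L^p$ norm, and every pair $(\alpha,d)$ with no lower bound. We fall short of it in two respects.

First, for $2<p<\infty$, interpolation in (4) only gives the rate $\varepsilon_n(\log n)^{(1-2/p)\alpha/(2\alpha+d)}$.

Second, if $d\ge2$, $\alpha\ge d/(d-1)$ and $f_0$ may vanish, applying Theorem 2 with a smaller regularity only gives $n^{-1/(d+1)+o(1)}$. Our argument needs cubes that contain enough observations and on which $f_0$ is nearly constant in ratio. Such cubes may not exist near a zero.

We also do not address posterior computation, or the construction of a prior that does not depend on $n$.

## 5. Proofs

Throughout, $n$ is large. Constants and the symbols $O$, $o$, $\asymp$ depend only on $d,a,\alpha,K$. We abbreviate
$$
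\varepsilon=\varepsilon_n,\quad \bar\varepsilon=\bar\varepsilon_n,\quad N=n\varepsilon^2,\quad \bar N=(n/\log n)^{d/(2\alpha+d)},\quad \xi=\frac{\log^2n}{n},\quad y_J=\sup_Jf_0 .
$$

There are at most $2n$ cubes of level at most $l_{\max}$, and $\pi_l\le n^{-20}$. Hence the $\nu$-probability of having no graft at all is at least $1/2$. In (2) we have $w_j\le(2^{-\sqrt{l_{\max}}}\log n)^{1/4}$, so that
$$
\sum_{j_1<j\le L}w_j=o(A),\qquad A\le B_Q\le10A. \tag{5}
$$

### 5.1. Link with spline spaces

Let $\phi_m$ be the $(m+1)$-fold convolution power of $\mathbf 1_{[0,1)^d}$, the tensor B-spline of coordinate degree $m$. Let $\mathcal S_{j,m}$ be the space of series $\sum_kc_k\phi_m(2^j\cdot-k)$.

Take $G\sim\mathrm{Ens}(I,j,m)$ with $l_0\le j$ and $m\le m_j$. Its infinite-forest version is $G^\infty=\sum_k\theta_k\phi_m(2^j\cdot-k)$. We use three properties.

**(S1)** *$G(x)$ is a convex combination of the heights, with deterministic coefficients. On a cube $J\subset I$ of level $l\le j$, only $(2^{j-l}+m)^d$ heights are involved.*

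This is immediate from (1).

**(S2)** *$\|G-G^\infty\|_\infty\le C\log n/n$.*

Obtain the discrete $U_i$ by rounding continuous ones down. The total shift, in units of $2^{-j}$, changes by less than $m/q$ in each coordinate. The continuous total shift is uniform modulo one, so the cell visited changes with probability at most $dm/q$.

**(S3)** *For each $\eta>0$ there is $r\ge\alpha$ with the following property. If $J\subset I$ has level $l\ge j\vee\eta\log n$, then $G$ is within $C\log n/n$ on $J$ of a polynomial of degree at most $r$.*

On $J$, the function $G^\infty$ is a polynomial. If $j\ge l/2$, its degree is at most $dm_j$, which is bounded. If $j<l/2$, we use that differentiating a B-spline series takes differences of its coefficients. The derivatives of order $r+1$ are therefore bounded by $2^{(j+1)(r+1)}$. The Taylor remainder is at most $C_r2^{-l(r+1)/2}$, which is $O(1/n)$ for $r$ large. Now apply (S2).

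### 5.2. Proofs of main results

**Poissonization.** By (3), the posterior is proportional to $\prod_iF(X_i)\,e^{-n\int F}\nu(d\omega)$. This formula makes sense for any finite set of points. We let $X$ be a Poisson process of intensity $nf_0$ and write $\mathbb P$ for the joint law of $X$ and a posterior draw $\omega$.

The process has exactly $n$ points with probability at least $1/(3\sqrt n)$. It therefore suffices to bound the $\mathbb P$-probability of the event in (4) by $O(n^{-2}\log^2n)$. We call an event *negligible* if its probability is $O(n^{-3})$, and we discard $O(n\log^2n)$ such events.

For a measurable set $V$ and a positive function $u$, put
$$
\mathcal L_V(u)=e^{-n\int_V(u-f_0)}\prod_{X_i\in V}\frac{u}{f_0}(X_i),\quad H_V(u)=n\int_V(\sqrt u-\sqrt{f_0})^2,\quad \chi_V(u)=n\int_V\frac{(u-f_0)^2}{u}.
$$
The exponential formula for Poisson processes gives
$$
\mathbb E\mathcal L_V(u)\le1,\qquad \mathbb E\mathcal L_V(u)^{1/2}=e^{-H_V(u)/2},\qquad \mathbb E\mathcal L_V(u)^{-1}=e^{\chi_V(u)}. \tag{6}
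$$
The *complexity* of a class $\mathcal B$ of positive functions on a cube $J$ is
$$
\kappa(\mathcal B)=\sup_{V\subset J}\ \log\mathbb E\sup_{u\in\mathcal B}\mathcal L_V(u)^{1/2}e^{H_V(u)/40}.
$$
A union of $k$ classes has complexity at most $\log k$ plus the largest of their complexities.

**Local notation.** Let $J$ be a cube of level $l\ge l_0$. The variable $\omega_J$ collects the grafting decisions and grafts of all cubes contained in $J$, including $J$ itself. If $l=l_0$, it also includes the base forest. We write $k_J$ for the number of these grafts. The *background* $B_J$ is the function that remains on $J$ when they are removed. It is either a base forest or the graft of a strictly larger cube.

Fix a constant $b\ge2$ and a small constant $\eta>0$, both depending only on $\alpha$ and $d$. A cube $Q\in\mathcal D_{l_0}$ is *high* if $y_Q\ge(\log n)^{-b}$, and *low* otherwise. A cube $J\in\mathcal D_l$ is *flat* if
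$$
l\ge\eta\log n,\qquad 2^{-l(\alpha\wedge1)}+\tau_l\le n^{-\eta}y_J. \tag{7}
$$
On a high or flat cube $J$, we have $f_0=(1+o(1))y_J$ uniformly.

Lemmas 2 and 3 below provide prior mass on flat and high cubes, and Lemma 4 bounds complexities. Lemma 5 turns these two inputs into bounds on $H_J(F)$ and $k_J$. Lemma 6 excludes grafts on an accurate background.

**Proof of Theorems 1 and 2.**

*1) High cubes.* Let $Q$ be high, and put $y=y_Q$ and $\Lambda_Q=|Q|N/y$. Note that $\Lambda_Q=Nn^{o(1)}$. By Lemma 3, the hypothesis of Lemma 5 holds on $Q$ with $\Lambda=C\Lambda_Q$.

The prior on $L$ satisfies
$$
\nu(2^{Ld}>C_2N/y)\le(\log_2n)\exp(2^{l_0d}-C_2\Lambda_Q).
$$
By Lemma 5(ii), for $C_2$ large and outside a negligible event,
$$
2^{Ld}\le C_2N/y. \tag{8}
$$
We call a base forest *moderate* if it satisfies (8).

To bound the complexity of moderate forests, fix $(A,L)$ and let $\lambda_j$ be the weight of $G_j$ in (2). Round each height of $G_j$, randomly and without bias, to a neighbouring point of a grid of $[0,1]$. We take a grid of mesh at most $2^{j-L}w_L/\lambda_j$ with at most $2+2^{L-j}\lambda_j/w_L\le n^C$ points. By (S1), the forest moves by at most $2w_L\le A/2$. Moreover,
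$$
n|Q|w_L^2/A=|Q|2^{Ld}\le C_2\Lambda_Q.
$$

Let $\mathcal N$ be the set of rounded forests. If $2^{Ld}\le\sqrt N$, then $\log|\mathcal N|\le n^{o(1)}\sqrt N\le\Lambda_Q$. Otherwise $L\ge c\log n$, so $m_L\le C$ and $w_j/w_L\le2^{C(L-j)}$. In that case
$$
\log|\mathcal N|\le C|Q|\Big(2^{j_1d}\log n+\sum_{j\le L}2^{jd}(1+L-j)\Big)\le C\Lambda_Q.
$$
There are $O(\log^2n)$ pairs $(A,L)$, so Lemma 4(b) bounds the complexity by $C\Lambda_Q$. By Lemma 5(i), outside a negligible event,
$$
H_Q(F)\le C|Q|N/y_Q. \tag{9}
$$

*2) Uniform bounds on flat cubes.* For $J\in\mathcal D_l$, put $y=y_J$ and $\delta_J=(y\log n/(n|J|))^{1/2}$. We consider two families of cubes.

- **(H)** $J$ lies in a high cube $Q$, and $l$ is the least integer with $2^{ld}\ge\bar N/y_Q$. Then $J$ is flat for $\eta$ small, $\delta_J\asymp\bar\varepsilon$, and $2^{-l\alpha}\le C\delta_J$.
- **(L)** $J$ is flat, lies in a low cube, and satisfies $2^{-l\alpha}\le\delta_J$.

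We claim that, after discarding negligible events, all these cubes satisfy
$$
\sup_J|F-f_0|\le C\delta_J. \tag{10}
$$
From (7) we have $\xi\le\delta_J=o(y)$ and $n|J|\xi=o(1)$.

*2a) Structure of the background.* By (S3), the graft of a larger cube equals $P+O(\xi)$ on $J$. Here $P$ is a polynomial of degree at most $r$, bounded by $C\log n$ on $J$. Such polynomials have a $\xi$-net $\mathcal P$ of size $n^C$. By Lemma 4(a), these backgrounds have complexity $O(\log n)$.

In case (L), we have $f_0\le A/160$ on $J$ for every possible $A$. By Lemma 4(c), base forests have complexity $O(\log n)$.

In case (H), a moderate base forest equals $P+R+O(\xi)$ on $J$, where $R=\sum_{l<j\le L}w_jG_j$, and $R=0$ if $L\le l$. Suppose that $L>l$. By (8),
$$
2^{(L-l)d}\le C_2(\log n)^{d/(2\alpha+d)}.
$$
Thus $j_1\le l$, and both $l$ and $L$ equal $\log_2n/(2\alpha+d)+O(\log\log n)$. Writing $w_j=2^{-j\beta}$, we get $\beta=\alpha+O(\log\log n/\log n)$. Consequently,
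$$
\frac{n|J|w_l^2}{A}=2^{(L-l)(2\beta+d)}\le C\log n,\qquad \sup_J|R|\le Cw_l\le C\sqrt{A/y}\;\delta_J. \tag{11}
$$

By (S1), $R$ involves only $O(2^{(L-l)d})=o(\log n)$ heights on $J$. For a given $A$, let $\mathcal R_A$ consist of $0$ and the functions $R$ obtained with these heights in $\{0,1\}$, over all moderate $L$. Then $|\mathcal R_A|=n^{o(1)}$, its elements obey the bound in (11), and its convex hull contains every $R$. Lemma 4(b) with $\mathcal N=\mathcal P+\mathcal R_A$ shows that moderate base forests have complexity $O(\log n)$ on $J$.

Lemma 2 gives the hypothesis of Lemma 5 with $\Lambda=C\log n$. Hence, for a constant $k_0$ and outside a negligible event,
$$
H_J(F)\le C\log n,\qquad k_J\le k_0. \tag{12}
$$

*2b) Accuracy above a gap.* Let $\Delta$ be a large integer with $k_02^{-\Delta d}\le1/2$. The constants in this step do not depend on $\Delta$. By (12), there is $l'\in\{l,l+\Delta,\dots,l+k_0\Delta\}$ such that no graft inside $J$ has its level in $(l',l'+\Delta]$.

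Take $I\in\mathcal D_{l'}$ with $I\subset J$, and put $\delta'=2^{(l'-l)d/2}\delta_J=o(y)$. Let $u$ be the function that remains on $I$ when the grafts strictly inside $I$ are removed. It is a single graft or a base forest, and $F=u$ on at least half of $I$.

By (12) and Markov's inequality, there is $V\subset I$ with $|V|\ge|I|/4$ on which $(\sqrt u-\sqrt{f_0})^2\le C\delta'^2/y$. Therefore $|u-f_0|\le C\delta'$ on $V$.

If $u$ is a base forest, this forces $A\asymp y$. That is impossible in case (L), and in case (H) it makes the bound in (11) of order $\delta_J$. If $u$ is a graft, (S3) applies on $I$. In all cases, $u=P+R+O(\xi)$ on $I$. Here $P$ has degree at most $r$, and $R$ lies in the convex hull of a deterministic set of $n^{o(1)}$ functions bounded by $C\delta_J$.

On $J$, the density $f_0$ is within $C\delta_J$ of a Taylor polynomial $P_0$. Thus $|P-P_0|\le C\delta'$ on $V$. The Remez inequality [4] states that $\sup_I|p|\le C_{r,d}\sup_V|p|$ for polynomials $p$ of degree at most $r$, whenever $|V|\ge|I|/4$. It follows that $\sup_I|P-P_0|\le C\delta'$.

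This ball of polynomials lies in the convex hull of boundedly many polynomials, each within $C\delta'$ of $P_0$ on $I$. We obtain a deterministic set $\mathcal N_I$ of $n^{o(1)}$ functions, each within $C_3\delta'$ of $f_0$ on $I$, such that
$$
v\le u\le v+C\xi\quad\text{for some }v\text{ in the convex hull of }\mathcal N_I. \tag{13}
$$

*2c) No graft below the gap.* For a cube $I'\subset I$ of level greater than $l'+\Delta$ and for $v\in\mathcal N_I$,
$$
\chi_{I'}(v)\le2C_3^2\,n|I'|\delta'^2/y\le2C_3^2\,2^{-\Delta d}\log n.
$$
Fix $\Delta$ so that this is at most $\log n$. By Lemma 6, the event that $I'$ is grafted and its background satisfies (13) on $I'$ is negligible. We discard these events for all $O(n\log^2n)$ triples $(J,I,I')$.

A maximal grafted cube strictly inside $I$ would have level greater than $l'+\Delta$ and background $u$. There is therefore no such cube, and $F=u$ on $I$. Since $\delta'\le2^{k_0\Delta d/2}\delta_J$, (13) proves (10).

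*3) Low cubes.* Under the assumptions of Theorem 1, take $b=2$. There are then no low cubes for $n$ large. So assume that $\alpha(d-1)<d$. We show that $|F-f_0|\le C\varepsilon$ on every low cube.

The assumption allows us to choose $\gamma$ with
$$
\frac1{2\alpha+d}<\gamma<\frac1d,\qquad (1+\gamma\alpha)(\alpha\wedge1)>\alpha .
$$
Set $b=2\vee(1-\gamma d)^{-1}$ and $s(z)=\varepsilon^{1/\alpha}z^\gamma$. The functions $s(z)^{\alpha\wedge1}/z$ and $1/(nz\,s(z)^d)$ are decreasing powers of $z$. At $z=\varepsilon$ they equal
$$
\varepsilon^{(1+\gamma\alpha)(\alpha\wedge1)/\alpha-1}\quad\text{and}\quad\varepsilon^{1-\gamma d},
$$
which are negative powers of $n$. For $\eta$ small, both functions are therefore at most $n^{-2\eta}$ for all $z\ge z_0:=\varepsilon n^{-\eta}$.

Let $x$ belong to a low cube, and put $z=f_0(x)$.

*Case $z\ge z_0$.* Take the dyadic cube $J\ni x$ with side in $(s(z)/2,s(z)]$. The bounds above show that $J$ is flat and $y_J\asymp z$. Moreover,
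$$
2^{-2l\alpha}\le\varepsilon^2z^{2\gamma\alpha}\le\varepsilon^2z^{1-\gamma d}\log n\le\delta_J^2\le C\varepsilon^2z^{1-\gamma d}\log n\le C\varepsilon^2 .
$$
So $J$ belongs to the family (L), and (10) gives $|F(x)-f_0(x)|\le C\varepsilon$.

*Case $z<z_0$.* Take the dyadic cube $J\ni x$ with $2^{-d}<nz_0|J|\le1$. Its level satisfies $l\ge\eta\log n$, and its side is at most $s(z_0)$. Hence $f_0\le2z_0\le\tau_l\le1$ on $J$.

Consider the event that $J$ is grafted with $W\le1/n$ and that no smaller cube in $J$ is grafted. It has $\nu$-probability at least $n^{-C}$. On this event $\tau_l\le F\le2\tau_l$, so $\chi_J(F)\le2^{1+\sqrt l}$. The backgrounds have complexity $O(\log n)$, as in step 2a. Lemma 5(i), with $\Lambda=C2^{\sqrt l}$, gives outside a negligible event
$$
n\int_JF\le2H_J(F)+2n\int_Jf_0\le C2^{\sqrt l}. \tag{14}
$$

Let $l'$ be the maximum of $l$ and the levels of the grafts inside $J$. If $l'>l$, a graft of level $l'$ contributes at least $n\tau_{l'}2^{-l'd}=2^{\sqrt{l'}}$ to (14). Thus $\sqrt{l'}\le\sqrt l+C$, and $2^{l'-l}=n^{o(1)}$.

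On each cube of level $l'$ in $J$, the function $F$ is a single graft or a base forest, with mean at most $z_0n^{o(1)}$. By (5), it is not a base forest. By (S3) and the equivalence of norms on polynomials of degree at most $r$, its supremum is at most $z_0n^{o(1)}+C\xi\le\varepsilon$. Hence $|F(x)-f_0(x)|\le\varepsilon$.

*4) Conclusion.* The family (H) covers the high cubes, so steps 2 and 3 give $\|F-f_0\|_\infty\le C\bar\varepsilon$. In particular, $F\le2y_Q$ on a high cube $Q$, and (9) yields
$$
\int_Q(F-f_0)^2\le Cy_QH_Q(F)/n\le C|Q|\varepsilon^2 .
$$
Step 3 gives the same bound on low cubes. Thus $\|F-f_0\|_2\le C\varepsilon$ and $|t-1|\le C\varepsilon$. Since $F$ is bounded by a constant, $\|f-F\|_\infty\le C\varepsilon$, and (4) follows. ∎

**Proof of Theorem 3.** The law of the shifts is used only through (S1) and (S2). Property (S1) holds in both cases, and (S2) is trivial for $\mu_m$.

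For random shifts, we apply the Vapnik–Chervonenkis inequality to boxes. With probability tending to one, the empirical and true masses of all boxes differ by at most $n^{-5/4}$, for every $m\le\log_2n$. On this event, $\|G-G^\infty\|_\infty\le(m+1)^dn^{-5/4}\le1/n$. ∎

### 5.3. Approximation theory and prior mass

We use three standard facts on uniform tensor splines [24, Chapters 4, 6 and 12].

- The spaces are nested: $\mathcal S_{j-1,m}\subset\mathcal S_{j,m}$.
- Each coefficient of $S\in\mathcal S_{j,m}$ is bounded by $C_{m,d}$ times the supremum of $|S|$ on the support of the corresponding B-spline.
- For $f_0\in\Sigma(\alpha,K)$ there is $S_j\in\mathcal S_{j,m}$ with $\|S_j-f_0\|_\infty\le C_{m,d,\alpha}K2^{-j(\alpha\wedge m)}$.

**Lemma 1.** *Let $\theta$ be the heights of a tree with $D$ cells. Let $c\in(0,3/4]^D$ satisfy $\max c\le3\min c$. Then, for $0<\zeta\le1/4$, we have $\|\theta-c\|_\infty\le\zeta$ with probability at least $(\zeta/C)^D$.*

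*Proof.* The split proportions that generate a tree proportional to $c$ lie in $[1/4,3/4]$. Require each of the $D2^{-i}$ splits located $i$ generations above the leaves to be within $2^{-i}\zeta/100$ of its target. Then $g/\max g$ is within $\zeta/2$ of $c/\max c$. Require also that $|W-\max c|\le\zeta/2$. Together these conditions give $\|\theta-c\|_\infty\le\zeta$.

The Beta density is bounded below on $[1/8,7/8]$. The conditions therefore hold with probability at least $\zeta\prod_i(2^{-i}\zeta/C')^{D2^{-i}}\ge(\zeta/C)^D$. ∎

**Lemma 2.** *Let $J\in\mathcal D_l$ be flat. There is a set of values of $\omega_J$, of $\nu$-probability at least $n^{-C}$, on which $J$ is grafted and $\sup_J|F-f_0|\le C(2^{-l\alpha}+\xi)$.*

*Proof.* The order $m=m_l$ is bounded, and $2^{-lm}\le1/n$. Thus $\|S_l-f_0\|_\infty\le C(2^{-l\alpha}+1/n)$.

By (7), $S_l=(1+o(1))y_J$ within distance $C2^{-l}$ of $J$. Applying the coefficient bound to $S_l-y_J$, we find that the coefficients $c_k$ attached to the cells of $J^+$ equal $(1+o(1))y_J$.

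Graft $J$ and no smaller cube in it. Apply Lemma 1 with targets $(c_k-\tau_l)/\log n$ and $\zeta=1/n$, and then use (S2). ∎

**Lemma 3.** *Let $Q$ be high. There is a set of values of $\omega_Q$, of $\nu$-probability at least $e^{-C\Lambda_Q}$, on which $\sup_Q|F-f_0|\le C\varepsilon$ and hence $\chi_Q(F)\le C\Lambda_Q$.*

*Proof.* Write $y=y_Q$. If $y<7/\log n$, choose $l$ with $2^{ld}\asymp N$. The $O(|Q|N)$ cubes of this level in $Q$ are flat for $\eta$ small. Applying Lemma 2 to each of them gives probability at least $n^{-C|Q|N}\ge e^{-7C\Lambda_Q}$.

Suppose now that $y\ge7/\log n$. We use no graft. Choose $A$ with $3.2A\le y<6.4A$, and the least $L$ with $A2^{Ld}\ge C_1N$, where $C_1\ge K\vee1$. Then
$$
w_L\asymp\varepsilon,\qquad w_L\ge\sqrt{C_1}\,\varepsilon\ge\sqrt{C_1}\,2^{-L\alpha},\qquad \alpha\le m_L\le2\alpha+d+2 .
$$
It follows that $w_j\ge C_1^{1/4}2^{-j\alpha}$ for $j_1<j\le L$, and $w_j/w_L\le2^{\alpha(L-j)}$.

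Take the approximants $S_j$ of order $m_L$. The coefficients $e_{jk}$ of $S_j-S_{j-1}$ are $O(2^{-j\alpha})$, with a constant independent of $C_1$. For $C_1$ large, $|e_{jk}|\le w_j/4$. The coefficients $c_k$ of $S_{j_1}$ attached to the cells of $Q^+$ equal $(1+o(1))y$. Define the target heights
$$
\frac12+\frac{e_{jk}}{w_j}\quad(j>j_1),\qquad \frac{c_k-A-\frac12\sum_{j>j_1}w_j}{8A}\quad(j=j_1).
$$
By (5), they all lie in $[1/4,3/4]$. With these heights, the infinite-forest version of (2) equals $S_L$ on $Q$.

Require the heights of $G_j$ to be within $2^{j-L}\varepsilon/(4w_j)$ of their targets for $j>j_1$, and within $\varepsilon/\log n$ for $j=j_1$. By (S1) and (S2), we then have $\sup_Q|F-f_0|\le C\varepsilon$.

The tree of $G_j$ has $O(|Q|2^{jd})$ cells. By Lemma 1 and the prior on $(A,L)$, the negative logarithm of the probability is at most
$$
C|Q|\Big(2^{Ld}+2^{j_1d}\log n+\sum_{j\le L}2^{jd}(1+L-j)\Big)+C\log n\le C\Lambda_Q. \qquad ∎
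$$

## 6. Supplementary materials

### 6.1. Complexity bounds

Part (b) of the next lemma uses unbiased random rounding, in the spirit of Maurey's method [21].

**Lemma 4.** *Let $\mathcal B$ be a class of positive functions on $J$, and let $\mathcal N$ be a finite set of functions on $J$.*

*(a) If each $u\in\mathcal B$ is uniformly within $\zeta$ of an element of $\mathcal N$, then $\kappa(\mathcal B)\le\log|\mathcal N|+2n|J|\zeta$.*

*In (b) and (c), assume that $A\le u\le10A$ for all $u\in\mathcal B$.*

*(b) Suppose that each $u\in\mathcal B$ admits a random $v\in\mathcal N$ with $\|v-u\|_\infty\le\delta\le A/2$ and $\|\mathbf Ev-u\|_\infty\le\zeta\le A$. Then $\kappa(\mathcal B)\le\log|\mathcal N|+Cn|J|(\zeta+\delta^2/A)$.*

*(c) If $f_0\le A/160$ on $J$, then $\kappa(\mathcal B)=0$.*

*Proof.* By (6), $\mathbb E[\mathcal L_V(\tilde v)^{1/2}e^{H_V(\tilde v)/20}]\le1$ for any fixed positive $\tilde v$.

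(a) Let $v$ approximate $u$, and put $\tilde v=v+\zeta$, so that $u\le\tilde v\le u+2\zeta$. Then
$$
\mathcal L_V(u)\le\mathcal L_V(\tilde v)e^{2n|J|\zeta},\qquad H_V(u)\le2H_V(\tilde v)+4n|J|\zeta.
$$
Summing over $\mathcal N$ gives the claim.

(b) Put $s=\zeta/A+\delta^2/A^2$ and $\tilde v=e^sv$. Since $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we have $\mathbf E\log\tilde v\ge\log u$ pointwise. Also $\mathbf E\tilde v-u\le CAs$ and $(\sqrt{\tilde v}-\sqrt u)^2\le CAs$. Therefore
$$
\tfrac12\log\mathcal L_V(u)+\tfrac1{40}H_V(u)\le\mathbf E\Big[\tfrac12\log\mathcal L_V(\tilde v)+\tfrac1{20}H_V(\tilde v)\Big]+Cn|J|As .
$$
Bound the average by the maximum over $\mathcal N$, exponentiate, and sum.

(c) Replace $u$ by $10A$ in the product defining $\mathcal L_V$, and by $A$ in the integral. This gives
$$
\mathbb E\sup_u\mathcal L_V(u)^{1/2}\le\exp\Big(n\int_V\big(\sqrt{10Af_0}-A/2\big)\Big)\le e^{-n|V|A/4}.
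$$
Finally, $H_V(u)/40\le n|V|A/4$. ∎

### 6.2. Contraction on one cube

The next lemma localizes the prior-mass argument of [9], using square roots of prior weights as in [2, 25]. Its bounds are uniform over the background, which under the posterior depends on the data.

**Lemma 5.** *Let $J$ have level at least $l_0$, and let $\Lambda\ge\log n$. Suppose there is a set $\mathcal E$ of values of $\omega_J$ with $\nu(\mathcal E)\ge e^{-\Lambda}$, on which $F|_J$ depends only on $\omega_J$ and $\chi_J(F)\le\Lambda$.*

*(i) If $\kappa(\mathcal B)\le\Lambda$, the event $\{B_J\in\mathcal B,\ H_J(F)/20+k_J\log n>16\Lambda\}$ is negligible.*

*(ii) If $J\in\mathcal D_{l_0}$ and $\nu(\omega_J\in\mathcal E')\le e^{-8\Lambda}$, the event $\{\omega_J\in\mathcal E'\}$ is negligible.*

*Proof.* Outside $J$, the function $F$ does not depend on $\omega_J$. Given $X$ and the other coordinates of $\omega$, the law of $\omega_J$ is therefore $\mathcal L_J(F)\nu(d\omega_J)/Z$, where $Z$ is the normalizing constant.

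We have $Z\ge Z_{\mathcal E}:=\int_{\mathcal E}\mathcal L_J(F)\,d\nu$, which depends on $X$ alone. Jensen's inequality and (6) give $\mathbb EZ_{\mathcal E}^{-1}\le e^{2\Lambda}$. Hence $Z\ge e^{-5\Lambda}$ outside an event of probability $n^{-3}$. Part (ii) follows, since $\mathbb E\int_{\mathcal E'}\mathcal L_J(F)\,d\nu\le e^{-8\Lambda}$.

For (i), let $\mathcal G_I$ be the class of possible grafts on $I\in\mathcal D_l$, and put $\pi_I=\pi_l$. These grafts involve $D=(m_l+1)^d\ge2$ heights. Lemma 4(a), with a grid of $n^2$ points for each height, gives $\kappa(\mathcal G_I)\le3D\log n$. Thus
$$
(n\pi_I)^{1/2}e^{\kappa(\mathcal G_I)}\le n^{1/2-2D}\le n^{-7/2}.
$$

A set $\mathcal T$ of grafted cubes partitions $J$ into the uncovered part $V$ and the parts $V_I$, $I\in\mathcal T$, on which $I$ is the smallest grafted cube. Write $Y_V(\mathcal B)=\sup_{u\in\mathcal B}\mathcal L_V(u)e^{H_V(u)/20}$. Whatever the other coordinates of $\omega$,
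$$
\int\mathbf 1_{\{B_J\in\mathcal B\}}\mathcal L_J(F)e^{H_J(F)/20}n^{k_J}\,\nu(d\omega_J)\le Y:=\sum_{\mathcal T}Y_V(\mathcal B)\prod_{I\in\mathcal T}n\pi_I\,Y_{V_I}(\mathcal G_I).
$$
The square root is subadditive, and the Poisson process is independent on disjoint sets. Hence
$$
\mathbb EY^{1/2}\le e^{\kappa(\mathcal B)}(1+n^{-7/2})^{2n}\le e^{\Lambda+1}.
$$
So $Y\le e^{8\Lambda}$ outside an event of probability $en^{-3}$. When both bounds hold, the conditional probability of the event in (i) is at most $e^{(8+5-16)\Lambda}\le n^{-3}$. ∎

### 6.3. Superfluous grafts

**Lemma 6.** *Let $I$ have level greater than $l_0$. Let $\mathcal N$ be a set of at most $n$ positive functions on $I$, each with $\chi_I(v)\le\log n$. Then the following event is negligible: $I$ is grafted, and $v\le B_I\le v+1/(n|I|)$ for some $v$ in the convex hull of $\mathcal N$.*

*Proof.* By (6), $\mathbb E\max_{v\in\mathcal N}\mathcal L_I(v)^{-1}\le n^2$. Thus $\min_{v\in\mathcal N}\mathcal L_I(v)\ge n^{-5}$ outside an event of probability $n^{-3}$. Since $\log\mathcal L_I$ is concave, every background as in the statement then satisfies $\mathcal L_I(B_I)\ge e^{-1}n^{-5}$.

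Condition on the coordinates other than $\omega_I$, as in Lemma 5. The configuration with no graft in $I$ contributes at least $\mathcal L_I(B_I)/2$ to $Z$. The integral of $\mathcal L_I(F)$ over the configurations in which $I$ is grafted does not depend on the background. By (6), its expectation is at most $\pi_I\le n^{-20}$. The probability of the event is therefore at most $n^{-3}+2en^{-15}$. ∎
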